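\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\vp{\varepsilon}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\allowdisplaybreaks
\title{Schauder bases for Banach lattices consisting of positive vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Banach lattice has a Schauder basis of positive vectors if and only if it has a Schauder basis and contains arbitrarily long positive basic sequences with uniformly bounded basis and projection constants. In particular, a positive basis exists in every Banach lattice with an unconditional basis, and in every Banach lattice with a basis which is not superreflexive or which has uniformly complemented sublattices of arbitrarily large finite dimension. We also prove that every separable rearrangement invariant function space has a basis of non-negative functions with basis constant arbitrarily close to one.
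\end{abstract}

\maketitle

\section{Introduction}

A Schauder basis of a Banach lattice is called \emph{positive} if all of its vectors are positive, and we are concerned with which lattices have such a basis. The question is already delicate for $L_p(\R)$, where a positive basis can never be unconditional \cite{PS}. Johnson and Schechtman \cite{JS} found a positive basis for $L_1(\R)$. Freeman, Powell, and Taylor \cite{FPT} found one for $L_2(\R)$ with basis constant at most $1+\vp$. Recently, Freeman, Liehr, and Taylor \cite{FLT} obtained the same bound in $L_p(\R)$ for all $1\leq p<\infty$, and showed that the constant cannot equal $1$. These constructions depend on the particular form of the $L_p$ norm. It was asked in \cite[Section 5]{FPT} which other Banach lattices have positive bases, and whether a lattice can have a basis without having a positive one.

We first extend the existence theorems of \cite{FPT} and \cite{FLT}, with the same constant $1+\vp$, to all separable rearrangement invariant spaces (Theorem \ref{T:ri}). This includes all separable Orlicz and Lorentz function spaces. Our main result, Theorem \ref{T:main}, applies to arbitrary Banach lattices. A lattice with a positive basis obviously contains positive basic sequences of every finite length whose basis constants and projection constants are uniformly bounded. We prove that, for a lattice with a basis, this local condition is also sufficient. The condition holds whenever the lattice is not superreflexive, whenever it has uniformly complemented sublattices of arbitrarily large finite dimension, and whenever it has an unconditional basis (Corollary \ref{C:cases}). No relation between the given basis and the order is required.

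We have not been able to decide whether the local condition holds in every Banach lattice with a basis, so the last question from \cite{FPT} mentioned above is not completely settled. Our results show that a counterexample would be a superreflexive lattice with no complemented positive disjoint sequence. As far as we know, it is open whether any reflexive lattice has the latter property (see \cite{FHT}). For Markushevich bases no hypothesis is needed, and we show in Section \ref{S:open} that every separable Banach lattice has a positive one.

Scalars are real, and Banach lattices are infinite dimensional. We write $f\otimes x$ for the operator $y\mapsto f(y)x$.

\section{A positive Schauder basis for rearrangement invariant spaces}\label{S:ri}

The \emph{basis constant} of a finite or infinite basis is the supremum of the norms of its partial sum projections. Recall that a linearly independent sequence with dense span is a Schauder basis with constant at most $K$ if and only if each of its finite initial segments has basis constant at most $K$.

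Throughout this section, $X$ is a separable rearrangement invariant function space on an interval $\Omega\subseteq\R$. We write $f^*$ for the decreasing rearrangement of $|f|$, $\av_I f=|I|^{-1}\int_I f$ for the average of $f$ on $I$, and $\phi(t)$ for the norm of the indicator function of a set of measure $t$. We use the following standard facts (see \cite[Chapter II]{KPS} or \cite[Sections 2.a and 2.b]{LT2}).
\begin{enumerate}
\item[(R1)] The step functions are dense in $X$, $\phi(t)\to0$ as $t\to0$, and $\phi(t)/t$ is non-increasing.
\item[(R2)] If $f,g\in X$ and $\int_0^tg^*\leq\int_0^tf^*$ for all $t>0$, then $\|g\|\leq\|f\|$. In particular, the \emph{averaging projection} $f\mapsto\sum_I(\av_If)1_I$ associated with finitely many disjoint sets is contractive, and $\av_I|f|\leq\|f\|/\phi(|I|)$.
\item[(R3)] An affine change of variable between two bounded subintervals of $\Omega$ defines a bounded operator.
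\end{enumerate}
The construction depends on whether $\phi(t)/t$ is bounded, and we need one lemma for each case.

\begin{lem}\label{L:nested}
Suppose that $\phi(t)/t\to\infty$ as $t\to0$, and let $F\subseteq\Omega$ be a bounded interval. There are integers $0<m_1<m_2<\cdots$ such that, if $t_l=2^{-m_l}|F|$ and $I_1\supseteq\cdots\supseteq I_L$ are subintervals of $F$ with $|I_l|=t_l$, then
$$\Big\|\sum_{l=1}^L(\av_{I_l}g)1_{I_l}\Big\|\leq2\|g\|\qquad\textrm{for all }0\leq g\in X.$$
\end{lem}

\begin{proof}
Choose the $m_l$ successively so that
$$\frac{\phi(t_{l+1})}{\phi(t_l)}+\frac{\phi(t_l)}{t_l}\cdot\frac{t_{l+1}}{\phi(t_{l+1})}\leq2^{-l}.$$
Put $I_{L+1}=\emptyset$ and $I_l'=I_l\setminus I_{l+1}$. Then
$$(\av_{I_l}g)1_{I_l}\leq(\av_{I_l'}g)1_{I_l'}+(\av_{I_l}g)1_{I_{l+1}}+\Big(t_l^{-1}\int_{I_{l+1}}g\Big)1_{I_l}.$$
The sets $I_l'$ are disjoint, so the first terms on the right add up to a function of norm at most $\|g\|$. By (R2), the sum of the other two terms has norm at most $2^{-l}\|g\|$.
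\end{proof}

\begin{lem}\label{L:concentrate}
Suppose that $c=\sup_t\phi(t)/t<\infty$. Let $W\subseteq\Omega$ be a bounded set of positive measure and let $\delta>0$. There exists $\eta>0$ such that $\|g\|\leq(1+\delta)\|f\|$ whenever $f$ and $g$ are step functions supported in $W$ which agree outside a set $B$ with $|B|\leq\eta$ and $\int_B|g|\leq\int_B|f|$.
\end{lem}

\begin{proof}
The triangle inequality gives $\|f\|\leq c\|f\|_1$ for all step functions. Suppose that the conclusion fails for $\eta_n\to0$ and pairs $f_n,g_n$ with $\|f_n\|=1$. The functions $\kappa_n(t)=\int_0^tf_n^*$ are concave, non-decreasing, uniformly bounded, and constant for $t\geq|W|$. After passing to a subsequence, they converge uniformly on each $[s,\infty)$ with $s>0$ to a function $\kappa$, which is uniformly continuous on $(0,\infty)$. Our assumptions give $\int_0^tg_n^*\leq\kappa_n(t+\eta_n)$.

Let $\gamma=\delta/(2c)$, and choose $s>0$ with $\kappa(t+s)\leq\kappa(t)+\gamma/2$ for all $t>0$. Fix $n$ so large that $\eta_n\leq s$ and $\kappa_n\leq\kappa+\gamma/2$ on $[s,\infty)$. Then
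$$\int_0^tg_n^*\leq\kappa(t)+\gamma\qquad\textrm{for all }t>0.$$
As $\|g_n\|>\delta$, we have $\|g_n\|_1>2\gamma$. Hence there is $\lambda>0$ such that $g=\min(|g_n|,\lambda)$ satisfies $\||g_n|-g\|_1=2\gamma$. Let $t_0>0$ be the measure of $\{|g_n|>\lambda\}$. If $m$ is large enough, then
$$\int_0^tg^*=\int_0^tg_n^*-2\gamma\leq\kappa(t)-\gamma\leq\kappa_m(t)\qquad\textrm{for all }t\geq t_0.$$
On $[0,t_0]$ the left side is linear and $\kappa_m$ is concave, so $\int_0^tg^*\leq\kappa_m(t)$ there as well. By (R2), $\|g\|\leq\|f_m\|=1$. Thus $\|g_n\|\leq1+2c\gamma=1+\delta$, a contradiction.
\end{proof}

A \emph{step space} is the span $Y$ of the indicator functions of finitely many disjoint bounded intervals, called the \emph{cells} of $Y$, whose union omits a subset of $\Omega$ of positive measure. We denote this union by $\supp Y$ and the averaging projection onto $Y$ by $E_Y$.

Before giving the inductive step, we describe its relation to \cite{FLT}. From that paper we take the use of step spaces, the very unequal cuts, the rank one correction which removes negative values, and the pairs of vectors used in Case 2 below. In \cite{FLT}, the correction is small because of a Toeplitz matrix, and because the $L_p$ norms of small and large intervals scale in exactly the same way. No such scaling is available here. We instead transfer the cuts to a single auxiliary interval, at a cost which is fixed in advance, and then add up averages over many scales. This sum becomes arbitrarily large, while by Lemma \ref{L:nested} its commutators with the partial sum projections stay bounded.

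\begin{lem}\label{L:step}
Let $Y$ be a step space which has a positive basis with constant at most $K$. Let $D$ be a cell of $Y$ and let $K'>K$. Then this basis is an initial segment of a positive basis, with constant less than $K'$, of a step space in which $D$ is divided into cells of length at most $|D|/2$.
\end{lem}

\begin{proof}
Let $F$ be a bounded interval disjoint from $\supp Y$ such that $F\cup\supp Y$ still omits a subset of $\Omega$ of positive measure. Given $N$, divide the left half of $D$ into consecutive intervals $B_1,\dots,B_N$ of equal length, and divide $F$ in the same way into $F_1,\dots,F_N$. Put
$$D_0=D,\qquad D_j=D\setminus(B_1\cup\dots\cup B_j),\qquad\theta_j=|B_j|/|D_{j-1}|\leq1/N.$$
Let $Y_k$ be the step space obtained from $Y$ by replacing $D$ with $B_1,\dots,B_k,D_k$ and adding the cells $F_1,\dots,F_k$. We will extend the basis to $Y_N$.

\smallskip
\emph{Case 1: $\phi(t)/t\to\infty$ as $t\to0$.} Let $h_j=1_{B_j}-\theta_j1_{D_{j-1}}$. The old basis followed by
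\begin{equation}\label{E:list}
1_{F_1},\ h_1,\ 1_{F_2},\ h_2,\ \dots,\ 1_{F_N},\ h_N
\end{equation}
is a basis of $Y_N$. A partial sum projection which ends in \eqref{E:list} is an averaging projection. One which ends earlier is an old projection composed with $E_Y$. The coefficient functional of $h_j$ is $h_j^*(f)=\av_{B_j}f-\av_{D_j}f$. Let
$$Hf=\sum_{j=1}^Nh_j^*(f)1_{F_j}.$$
By (R2), (R3), and the inequality $|\av_{D_j}f|\leq2\av_D|f|$, we have $\|H\|\leq C$ for a constant $C$ independent of $N$. Fix $\alpha>0$ with $1+2\alpha C<K'$.

Take $(t_l)$ from Lemma \ref{L:nested}, let $L\in\N$, and put $N=|F|/t_L$. Let $M_l$ be the averaging projection for the partition of $F$ into intervals of length $t_l$, and set
$$A=\alpha\sum_{l=1}^LM_lH.$$
The operator $A$ vanishes on $Y$ and on each $1_{F_i}$, and its range lies in the span of the $1_{F_i}$. Hence, if $R$ is a partial sum projection of the above basis, then $A^2=ARA=0$ on $Y_N$ and
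$$(I+A)R(I+A)^{-1}=R+AR-RA.$$
If $R$ ends in the old basis, then $AR=RA=0$. Suppose that $R$ ends with $1_{F_k}$ or with $h_k$. The coefficient of $1_{F_i}$ in $(AR-RA)h_j$ vanishes unless $\min(i,j)\leq k\leq\max(i,j)$, and in that case its modulus is at most the coefficient of $1_{F_i}$ in $Ah_j$. An interval which contains $F_i$ and $F_j$ then also contains $F_k$. Therefore, if $I_l$ is the interval of the $l$th partition which contains $F_k$, then
$$|(AR-RA)f|\leq\alpha\sum_{l=1}^L(\av_{I_l}|Hf|)1_{I_l}\qquad\textrm{for all }f\in Y_N.$$
By Lemma \ref{L:nested}, the image of our basis under $I+A$ has constant at most $\max(K,1+2\alpha C)$. This bound is less than $K'$ and is independent of $L$.

The only vectors in this image which are not positive are the $h_j+Ah_j$. We have $h_j\geq-N^{-1}1_D$, $Ah_j\geq0$, and $\av_F(h_j+Ah_j)=\alpha L/N$. Define
$$Gf=(\alpha L)^{-1}(\av_Ff)1_D.$$
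Then $I+G$ fixes $Y$, and it maps each $1_{F_j}$ and each $h_j+Ah_j$ to a positive function. It is an automorphism of $Y_N$ with inverse $I-G$, and $\|G\|\to0$ as $L\to\infty$. Thus, for large $L$, applying $I+G$ gives the required basis.

\smallskip
\emph{Case 2: $c=\sup_t\phi(t)/t<\infty$.} Take $F$ so short that $\rho=1+2|F|/|D|$ satisfies $K\rho<K'$. Write $e_I=1_I/|I|$, and append to the old basis the positive functions $a_1,b_1,\dots,a_N,b_N$, where
$$a_j=e_{D_j}+e_{F_j}\qquad\textrm{and}\qquad b_j=e_{B_j}+e_{F_j}.$$
As $(1-\theta_j)a_j+\theta_jb_j=e_{D_{j-1}}+e_{F_j}$, the list up to $b_k$ is a basis of $Y_k$. For $0\leq k\leq N$, the partial sum projection from $Y_N$ onto $Y_k$ is
$$R_kf=E_{Y_k}f-\Big(\int_{F'}f\Big)e_{D_k},\qquad\textrm{where }F'=F_{k+1}\cup\dots\cup F_N.$$
Indeed, this operator fixes $Y_k$ and vanishes on $a_j$ and $b_j$ for $j>k$. Let $E'$ be the averaging projection obtained from $E_{Y_k}$ by replacing $D_k$ with $D_k\cup F'$. Then $|R_kf|\leq\rho E'|f|$, and so $\|R_k\|\leq\rho$. In particular, the projections which end in the old basis have norm at most $K\rho$.

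It remains to estimate the projection which ends with $a_k$. Let $f\in Y_k$, and let $x,y,z$ be its integrals over $B_k,D_k,F_k$. The coefficient of $b_k$ in $f$ is $x-\theta_k(x+y-z)$, as one checks on $Y_{k-1}$, $a_k$, and $b_k$. Hence the projection maps $f$ to
$$g+\theta_k(x+y-z)b_k,\qquad\textrm{where }g=f-xb_k.$$
The functions $f$ and $g$ agree outside $B=B_k\cup F_k$, and $\int_B|g|=|z-x|\leq\int_B|f|$. The second term has norm at most $2c\|f\|_1/N$. All of these functions are supported in the fixed set $W=F\cup\supp Y$, on which the $L_1$ norm is dominated by the norm of $X$. Thus, given $\delta>0$, Lemma \ref{L:concentrate} shows that for large $N$ the projection has norm at most $1+2\delta$ on $Y_k$. Its norm on $Y_N$ is then at most $(1+2\delta)\rho$, which is less than $K'$ if $\delta$ is small.
\end{proof}

\begin{thm}\label{T:ri}
Let $X$ be a separable rearrangement invariant function space on an interval, and let $\vp>0$. Then $X$ has a Schauder basis of non-negative functions with basis constant at most $1+\vp$.
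\end{thm}

\begin{proof}
Begin with the indicator function of a short interval. If $Y$ is a step space and $I$ is a bounded interval disjoint from $\supp Y$, then appending $1_I$ to a basis of $Y$ does not increase its constant, because $E_Y$ is contractive and vanishes on $1_I$.

At stage $n$, append finitely many such functions to obtain a step space whose support $W_n$ contains all of $\Omega\cap[-n,n]$ except for a set of measure at most $1/n$. Then apply Lemma \ref{L:step} finitely many times, keeping the constant below $1+\vp$, until each cell contained in $W_n$ has length at most $1/n$. The indicator function of any subinterval of $\Omega\cap[-n,n]$ now differs from an indicator function in our step space on a set of measure at most $3/n$. By (R1), the resulting infinite sequence has dense span.
\end{proof}

\section{A positive Schauder basis from a model sequence}\label{S:model}

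In this section, $X$ is a Banach lattice with a normalized Schauder basis $(e_n)$ and partial sum projections $P_n$, where $P_0=0$. There are now no averaging projections, and we will use an auxiliary basis in their place.

Let $(u_j)$ be a basis of a Banach space $U$, with partial sum projections $S_n$. We call $(u_j)$ a \emph{model} for $X$, relative to $(e_n)$, if there is a constant $C$ such that for all $M,q\in\N$ and $\delta>0$ there are operators $J:U\to X$ and $Q:X\to U$ with
\begin{equation}\label{E:model}
\|J\|,\|Q\|\leq C,\qquad QJ=S_M,\qquad\|P_qJ\|<\delta,\qquad Ju_j\geq0\ \textrm{ for all }j.
\end{equation}
We may and do assume that $J=JS_M$ and $Q=S_MQ$. By composing $J$ and $Q$ with the relevant projections, we obtain the following permanence property.
\begin{enumerate}
\item[(M)] Let $(u_j)$ be a model, and let $(u_j')$ be a basis of a complemented subspace of $U$. If each $u_j'$ is a finite linear combination of $(u_j)$ with non-negative coefficients, then $(u_j')$ is a model.
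\end{enumerate}

We call $(u_j)$ \emph{absorbing} if there are a constant $C$ and $r\in\{1,2,\infty\}$ such that, for all $n\geq1$, $N\geq0$, and $\vp>0$, there exist $N'>N$, a projection $R$ on $U$, and a functional $h\in U^*$ satisfying
\begin{enumerate}
\item[(A1)] $\|R\|\leq C$ and $RU$ is $C$-isomorphic to $\ell_r^n$,
\item[(A2)] $R=(S_{N'}-S_N)R(S_{N'}-S_N)$,
\item[(A3)] $\|h\|\leq\vp$ and $\|Ru_j\|\leq h(u_j)$ for all $j$.
\end{enumerate}
Both notions are unaffected by multiplying the $u_j$ by positive scalars.

The point of (A3) is that we may replace $RU$ by any isomorphic space, and then restore the positivity of the basis vectors by a small perturbation. We use this to exchange an $n$-dimensional part of the $n$th block of $(u_j)$ for the vector $e_n$ together with the $(n-1)$-dimensional part which was removed from the previous block. A related exchange appears in the construction of almost greedy bases in \cite{DKK}. The model is only present in $X$ one finite piece at a time, and each piece lies in the span of later $e_n$, which must eventually be recovered as well. To do this, we repeatedly swap the part of the model used so far with a copy which is further out.

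\begin{prop}\label{P:absorb}
If $X$ has an absorbing model, then $X$ has a positive Schauder basis.
\end{prop}

\begin{proof}
Let $(u_j)$ be a normalized absorbing model, and let $\gamma>0$. Throughout the proof, ``uniformly'' means with constants independent of $\gamma$ and of all indices.

Choose $0=N_0<N_1<\cdots$, projections $R_n$ of rank $n$, and functionals $h_n$ such that (A1)--(A3) hold with $N=N_{n-1}$, $N'=N_n$, and $\vp=\gamma2^{-n}/n$. Put $R_0=0$, $\Delta_n=S_{N_n}-S_{N_{n-1}}$, and $D_n=S_{N_n}-R_n$. Then
\begin{equation}\label{E:D}
D_0=0,\qquad D_mD_n=D_{\min(m,n)},\qquad D_n-D_{n-1}=R_{n-1}+(\Delta_n-R_n).
\end{equation}

\smallskip
\emph{Step 1: copies of the model.} We construct integers $0=q_0<1=q_1<q_2<\cdots$ and uniformly bounded operators $J_k:U\to X$ and $Q_k:X\to U$ such that, with $M_k=N_{q_k}$,
\begin{gather}
J_k=(P_{q_{k+1}}-P_{q_k})J_k,\qquad Q_k=Q_k(P_{q_{k+1}}-P_{q_k}),\qquad Q_kJ_k=S_{M_k},\label{E:JQ}\\
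\|(J_ku_j)^-\|\leq\gamma2^{-k}/M_k\qquad\textrm{for all }j.\label{E:almost}
\end{gather}
Given $q_k$, take $J$ and $Q$ as in \eqref{E:model} with $M=M_k$, $q=q_k$, and $\delta\leq\min(1/(2C),\gamma2^{-k}/M_k)$. As $J$ has finite rank, there is $q_{k+1}>q_k$ such that $J_k=(P_{q_{k+1}}-P_{q_k})J$ satisfies $\|J_k-J\|<\delta$. This gives \eqref{E:almost}. The restriction $T$ of $QJ_k$ to $S_{M_k}U$ is within $1/2$ of the identity, and we set $Q_k=T^{-1}Q(P_{q_{k+1}}-P_{q_k})$.

\smallskip
\emph{Step 2: a finite dimensional decomposition.} For $0\leq n\leq q_k$, let
$$\Pi_n^k=P_n+J_kD_nQ_k.$$
By \eqref{E:D} and \eqref{E:JQ}, these operators are uniformly bounded and satisfy $\Pi_m^k\Pi_n^k=\Pi^k_{\min(m,n)}$. Put $\sigma_1=I$. For $k\geq2$, write $D=D_{q_{k-1}}$ and define
$$A_k=(J_k-J_{k-1})D(Q_k-Q_{k-1}),\qquad\sigma_k=I-A_k.$$
As $Q_kJ_{k-1}=Q_{k-1}J_k=0$, we have $A_k^2=2A_k$. Thus the $\sigma_k$ are uniformly bounded involutions. Direct computation gives
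\begin{gather*}
\sigma_kJ_kD=J_{k-1}D,\qquad DQ_k\sigma_k=DQ_{k-1},\\
P_{q_{k-1}}A_k=A_kP_{q_{k-1}}=0,\qquad\Pi^k_{q_k}A_k=A_k\Pi^k_{q_k}=A_k.
\end{gather*}
Consequently,
$$\sigma_k\Pi^k_{q_{k-1}}\sigma_k=\Pi^{k-1}_{q_{k-1}}\qquad\textrm{and}\qquad\sigma_k\Pi^k_{q_k}\sigma_k=\Pi^k_{q_k}.$$
We may therefore define $\Pi_n=\sigma_k\Pi_n^k\sigma_k$ for $q_{k-1}\leq n\leq q_k$, since the two definitions at each $q_k$ agree. The $\Pi_n$ are uniformly bounded finite rank projections with $\Pi_0=0$ and $\Pi_n\Pi_{n+1}=\Pi_{n+1}\Pi_n=\Pi_n$. The range of $\Pi_{q_k}$ contains $e_1,\dots,e_{q_k}$. Hence the spaces $X_n=(\Pi_n-\Pi_{n-1})X$ form a finite dimensional Schauder decomposition of $X$.

\smallskip
\emph{Step 3: a basis.} Let $q_{k-1}<n\leq q_k$. By \eqref{E:D},
$$X_n=\sigma_k\big(\R e_n\oplus J_kR_{n-1}U\oplus J_k(\Delta_n-R_n)U\big),$$
and the projections associated with this direct sum are uniformly bounded. By (A1), there are isomorphisms $\Lambda_n$ from $R_nU$ onto $\R e_n\oplus J_kR_{n-1}U$ which are uniformly bounded, together with their inverses. The same is then true of the isomorphisms
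$$T_n=\sigma_k\big(J_k(I-R_n)+\Lambda_nR_n\big):\Delta_nU\longrightarrow X_n.$$
Put $z_j=T_nu_j$ for $N_{n-1}<j\leq N_n$. Then $(z_j)_{j=1}^\infty$ is a basis of $X$, and its biorthogonal functionals $z_j^*$ are uniformly bounded. For these $j$ we have $D_{q_{k-1}}u_j=0$, and so $\sigma_kJ_ku_j=J_ku_j$. Thus,
\begin{equation}\label{E:z}
z_j=J_ku_j+\Xi_nR_nu_j,\qquad\textrm{where }\Xi_n=\sigma_k(\Lambda_n-J_k)|_{R_nU}.
\end{equation}

\smallskip
\emph{Step 4: positivity.} Let $v_1,\dots,v_n$ be an Auerbach basis of $R_nU$, and put $w_n=\sum_{i=1}^n|\Xi_nv_i|$. The numbers $\|w_n\|/n$ are uniformly bounded, and by (A3),
$$|\Xi_nR_nu_j|\leq\|R_nu_j\|w_n\leq h_n(u_j)w_n.$$
For $M_{k-1}<j\leq M_k$, where $M_0=0$, let $y_j=(J_ku_j)^-$. Define
$$G=\sum_{n=1}^\infty\big(h_nT_n^{-1}(\Pi_n-\Pi_{n-1})\big)\otimes w_n+\sum_{j=1}^\infty z_j^*\otimes y_j.$$
By \eqref{E:z}, we have $(I+G)z_j=z_j+h_n(u_j)w_n+y_j\geq0$. Moreover, $\sum_nn\|h_n\|\leq\gamma$, and $\sum_j\|y_j\|\leq\gamma$ by \eqref{E:almost}. Hence $\|G\|\leq C'\gamma$ with $C'$ independent of $\gamma$. If $\gamma<1/C'$, then $((I+G)z_j)_{j=1}^\infty$ is a positive basis of $X$.
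\end{proof}

\section{Positive Schauder bases for Banach lattices}\label{S:main}

We now produce absorbing models. The hypothesis which we need on a Banach lattice $X$ is the following.
\begin{enumerate}
\item[(P)] There is a constant $K$ such that for each $m\in\N$ there is a biorthogonal system $(x_j,x_j^*)_{j=1}^m$ in $X\times X^*$ with $x_j\geq0$ for all $j$ and
$$\Big\|\sum_{j=1}^kx_j^*\otimes x_j\Big\|\leq K\qquad\textrm{for all }k\leq m.$$
\end{enumerate}
Equivalently, $X$ contains arbitrarily long positive basic sequences with uniformly bounded basis constants and uniformly complemented spans. We first treat the lattices which are not superreflexive, where (P) does not have to be assumed. We denote the unit vectors of $c_0$ and $\ell_1$ by $d_j$, and their coordinate functionals by $d_j^*$.

\begin{lem}\label{L:nonsuper}
Let $X$ be a Banach lattice which has a basis and is not superreflexive. Then $X$ has an absorbing model relative to some basis.
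\end{lem}

\begin{proof}
By \cite[Theorems 1.f.1, 1.f.7, and 1.f.12]{LT2}, there is $r\in\{1,\infty\}$ such that, for each $m$, there are disjoint normalized positive vectors $x_1,\dots,x_m$ in $X$ which are $2$-equivalent to the unit vector basis of $\ell_r^m$.

Suppose that $r=\infty$. For fixed $q$, the sums $\sum_{i\leq m}\|P_qx_i\|$ are bounded independently of $m$. Thus, if $m$ is large, we can select $M$ of the $x_i$ for which the sum of the $\|P_qx_i\|$ is less than $\delta$. These vectors define $J$, and the Hahn--Banach theorem provides $Q$. Hence the unit vector basis of $c_0$ is a model. By (M), so is the summing basis $u_j=d_1+\dots+d_j$.

To see that this basis is absorbing, let $I_1,\dots,I_n$ be disjoint intervals of integers in $[N+2,N']$, each with $2s$ elements. Put
$$v_i=\sum_{j\in I_i}(-1)^jd_j,\qquad g_i=\frac1{2s}\sum_{j\in I_i}(-1)^jd_j^*,\qquad R=\sum_{i=1}^ng_i\otimes v_i.$$
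Then $R$ is a contractive projection onto a copy of $\ell_\infty^n$. We have (A2) because $d_j=u_j-u_{j-1}$ and $g_i(u_j)=0$ for $j\notin I_i$. Finally, $\|Ru_j\|\leq1/(2s)$, so (A3) holds with $h=d_1^*/(2s)$ if $s$ is large.

Suppose now that $r=1$. We recall why a disjoint positive $\ell_1$ sequence $(x_i)$, finite or infinite, is complemented. Take $f\geq0$ with $f(x_i)\geq1$ for all $i$ and with norm at most the equivalence constant. The formula $f_i(x)=\sup_{t>0}f(x\wedge tx_i)$ for $x\geq0$ defines positive functionals with $\sum_if_i\leq f$ and $f_i(x_j)=\delta_{ij}f(x_i)$. Thus $x\mapsto(f_i(x)/f(x_i))_i$ maps $X$ into $\ell_1$ with norm at most $\|f\|$, and it sends $x_i$ to $d_i$.

If $X$ contains an infinite sequence of this kind, then $X=Z\oplus[x_{2i}]\oplus[x_{2i-1}]$ for some subspace $Z$. The space $Z\oplus[x_{2i}]$ is isomorphic to $X$, so it has a basis. Interlacing this basis with $(x_{2i-1})$ gives a basis of $X$ relative to which the unit vector basis of $\ell_1$ is a model.

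Otherwise, the norm of $X^*$ is order continuous. Hence, for each $0\leq g\in X^*$ and $\eta>0$, there is $y\geq0$ such that $g((x-y)^+)\leq\eta$ for all positive $x$ in the unit ball of $X$ \cite[Theorems 4.69 and 4.19]{AB}. By disjointness,
$$\sum_{i=1}^mg(x_i)\leq m\eta+g\Big(\sum_{i=1}^mx_i\wedge y\Big)\leq m\eta+g(y).$$
Take $g=\sum_{n\leq q}|e_n^*|$. If $m$ is large, then at least $M$ of the $x_i$ satisfy $\|P_qx_i\|\leq g(x_i)\leq2\eta$. So the unit vector basis of $\ell_1$ is again a model.

Let $u_1=d_1$ and $u_j=d_j+d_{j-1}$ for $j>1$. Up to signs this is the difference basis of $\ell_1$, and it is a model by (M). Given $n,N,s$, let $b_i=N+1+2s(i-1)$, $a_i=b_i+s$, $N'=N+1+2sn$, and $\tau_i(j)=(1-|j-a_i|/s)^+$. Put
$$v_i=(-1)^{a_i}d_{a_i}-(-1)^{b_i}d_{b_i}=\sum_{b_i<j\leq a_i}(-1)^ju_j,\qquad g_i=\sum_j(-1)^j\tau_i(j)d_j^*.$$
Then $R=\sum_{i\leq n}g_i\otimes v_i$ is a projection of norm at most $2$ onto a copy of $\ell_1^n$. We have $|g_i(u_j)|=1/s$ if $b_i<j\leq b_i+2s$, and $g_i(u_j)=0$ otherwise. This gives (A2) and $\|Ru_j\|\leq2/s$. Thus (A3) holds with $h=(2/s)\sum_jd_j^*$ if $s$ is large.
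\end{proof}

In the superreflexive case, it will be enough to find a model which is conditional. The proof below adapts the argument of Pe\l czy\'nski and Singer \cite{PeS} for the existence of conditional bases so that only non-negative coefficients occur. The last part is a variant of the constructions in \cite{FPT,FLT}.

\begin{lem}\label{L:conditional}
Let $X$ be a superreflexive Banach lattice which has a basis and satisfies {\rm(P)}. Then $X$ has a model which is a conditional basis of a superreflexive space.
\end{lem}

\begin{proof}
Normalize the vectors in (P). By a theorem of James \cite{J}, there are $p>1$ and $C$, depending only on $X$ and $K$, such that $\|\sum a_jx_j\|\leq C(\sum|a_j|^p)^{1/p}$. It follows that $\sum_j|f(x_j)|^{p/(p-1)}\leq(C\|f\|)^{p/(p-1)}$ for all $f\in X^*$. Thus, for fixed $k$, the number of indices $j$ with $\|P_kx_j\|>1/k$ is bounded independently of $m$. Taking $m$ large, we find $k$ consecutive terms $x_{k,1},\dots,x_{k,k}$ with $\|P_kx_{k,j}\|\leq1/k$. They satisfy the inequality in (P) with constant $2K$. Along a subsequence of the $k$, the limit
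$$\Big\|\sum_ja_ju_j\Big\|=\lim_k\Big\|\sum_ja_jx_{k,j}\Big\|$$
exists for all finitely supported $(a_j)$. It defines a space $U$ with basis $(u_j)$. This space is finitely representable in $X$, and hence is superreflexive. For large $k$ in the subsequence, the operators $J=\sum_{j\leq M}u_j^*\otimes x_{k,j}$ and $Q=\sum_{j\leq M}x_{k,j}^*\otimes u_j$ satisfy \eqref{E:model}. Thus $(u_j)$ is a model.

If $(u_j)$ is conditional, we are done. Otherwise, we renorm $U$ so that $(u_j)$ is $1$-unconditional, and we normalize it.

Suppose first that some normalized block basis of $(u_{2j})$ is not equivalent to $(u_{2j-1})$. We may take its coefficients to be non-negative. Naming the two sequences in the appropriate order, we obtain normalized, finitely supported, non-negative vectors $v_l$ and $v_l'$, all disjointly supported, such that $v_l\mapsto v_l'$ does not extend to a bounded operator. Let $g_l$ be a non-negative functional supported on $\supp v_l$ with $\|g_l\|=g_l(v_l)=1$. Let $U_l$ be the span of the $u_j$ with $j\in\supp v_l\cup\supp v_l'$. The operator $T_l=I+g_l\otimes v_l'$ on $U_l$ and its inverse have norm at most $2$. Hence the vectors $T_lu_j$ with $u_j\in U_l$, listed block by block, form a basis of a complemented subspace of $U$. This basis is a model by (M). Keeping only the terms with $j\in\bigcup_l\supp v_l$ maps $v_l=T_lv_l-T_lv_l'$ to $T_lv_l=v_l+v_l'$. This map is unbounded, so the basis is conditional.

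In the remaining case, $(u_{2j})$ is equivalent to all of its normalized block bases and to $(u_{2j-1})$. By Zippin's theorem \cite[Theorem 2.a.9]{LT1}, such a basis is equivalent to the unit vector basis of $c_0$ or of some $\ell_p$. As $U$ is reflexive, we may assume that $(u_j)$ is the unit vector basis of $\ell_p$ with $1<p<\infty$. Define $A$ on finitely supported vectors by
$$Au_{2j-1}=0,\qquad Au_{2j}=\sum_{i=1}^j\frac{u_{2i-1}}{j-i+1}.$$
The vectors $(I+A)u_j$ have dense span, and their partial sum projections are
$$(I+A)S_n(I-A)=S_n-S_nA(I-S_n).$$
The non-zero entries of $S_nA(I-S_n)$ are of the form $1/(j-i+1)$ with $i\leq\lceil n/2\rceil\leq j$. After a reflection of the rows, they form a submatrix of the Hilbert matrix $(1/(s+t+1))_{s,t\geq0}$, which is bounded on $\ell_p$. Thus $((I+A)u_j)$ is a basis, and it is a model by (M). The operator $A$ is unbounded because the harmonic series diverges. Hence the projection onto the even terms of this basis is unbounded, and the basis is conditional.
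\end{proof}

The next lemma uses the following theorem of Figiel and Tomczak-Jaegermann \cite{FT} and Pisier \cite{Pi}. If a Banach space $Z$ does not contain the spaces $\ell_1^n$ uniformly, then there is a constant $C_Z$ such that, for each $n$, every subspace of $Z$ of sufficiently large dimension contains a subspace which is $2$-isomorphic to $\ell_2^n$ and $C_Z$-complemented in $Z$.

\begin{lem}\label{L:absorbing}
If a model $(u_j)$ is a conditional basis of a superreflexive space $U$, then it is absorbing.
\end{lem}

\begin{proof}
Let $K$ be the basis constant of $(u_j)$, and fix $n$, $N$, and $\eta>0$. Every tail of $(u_j^*)$ is conditional. Hence there is a normalized block basis $(g_i)$ of $(u_j^*)_{j>N}$ such that, by changing the signs of some coefficients of $g_i$, we obtain a functional $\tilde g_i$ of norm at most $2^{-i}\eta$. Take $J$ and $Q$ as in \eqref{E:model}, with $M$ beyond the support of $g_i$. Let $h_i=|\tilde g_iQ|\circ J$, where the modulus is taken in $X^*$. Then $\|h_i\|\leq C^22^{-i}\eta$. As $Ju_j\geq0$, we have
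$$h_i(u_j)\geq|\tilde g_i(QJu_j)|=|g_i(u_j)|\qquad\textrm{for all }j.$$
Put $h=\sum_ih_i$, so that $\|h\|\leq C^2\eta$. The coefficients of a functional $g$ in the span of $(g_i)$ are at most $2K\|g\|$ in modulus. Therefore,
\begin{equation}\label{E:dom}
|g(u_j)|\leq2K\|g\|h(u_j)\qquad\textrm{for all }j.
\end{equation}

The space $Z=U^*$ is superreflexive. Hence there is a projection $\rho$ on $U^*$, of norm at most $C_Z$, whose range $V$ is $2$-isomorphic to $\ell_2^n$ and lies in the span of finitely many $g_i$. Choose $N'$ beyond the supports of these $g_i$, and put $\Delta=S_{N'}-S_N$. Then $\rho\Delta^*=\Delta^*\rho\Delta^*$ is also a projection onto $V$. It is the adjoint of a projection $R$ on $U$ with $R=\Delta R\Delta$ and $\|R\|\leq2KC_Z$. The space $RU$ is $\|R\|$-isomorphic to $V^*$, so (A1) and (A2) hold with $r=2$. By \eqref{E:dom},
$$\|Ru_j\|=\sup_{\|f\|\leq1}|(R^*f)(u_j)|\leq4K^2C_Zh(u_j).$$
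As $\eta$ is arbitrary, this proves (A3).
\end{proof}

\begin{thm}\label{T:main}
A Banach lattice has a positive Schauder basis if and only if it has a Schauder basis and satisfies {\rm(P)}.
\end{thm}

\begin{proof}
The initial segments of a positive basis give (P). Conversely, a lattice which has a basis and satisfies (P) has an absorbing model. This follows from Lemma \ref{L:nonsuper} if the lattice is not superreflexive, and from Lemmas \ref{L:conditional} and \ref{L:absorbing} if it is. We now apply Proposition \ref{P:absorb}.
\end{proof}

\begin{cor}\label{C:cases}
Let $X$ be a Banach lattice with a Schauder basis. Each of the following conditions implies that $X$ has a positive Schauder basis.
\begin{enumerate}
\item[(a)] $X$ is not superreflexive.
\item[(b)] $X$ has uniformly complemented sublattices of arbitrarily large finite dimension.
\item[(c)] $X$ has a complemented subspace which has an unconditional basis and is not isomorphic to a Hilbert space.
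\item[(d)] $X$ has an unconditional basis.
\end{enumerate}
\end{cor}

\begin{proof}
Case (a) follows from Lemma \ref{L:nonsuper} and Proposition \ref{P:absorb}. A finite dimensional sublattice is spanned by disjoint positive vectors, so (b) implies (P). If $X$ is isomorphic to a Hilbert space, then (b) holds. Thus (d) follows from (b) and (c).

For (c), we may assume that $X$ is superreflexive, and we use a standard disjointification argument (compare \cite[Section 3]{CK}) to verify (b). By \cite[Theorem 1.b.14]{LT2}, we may regard $X$ and $X^*$ as function lattices on a probability space, continuously contained in $L_1$ and paired by integration. Let $(x_n)$ be a normalized unconditional basis of the given subspace. Extend its biorthogonal functionals to $x_n^*\in X^*$ by composing with the projection. The functions $f_n=|x_nx_n^*|$ are bounded in $L_1$ and satisfy $\|f_n\|_1\geq1$.

Suppose that $(f_n)$ is uniformly integrable. Then no subsequence of $(f_n)$ tends to zero in measure, and hence $\|x_n\|_1$ and $\|x_n^*\|_1$ are bounded away from zero. By unconditionality and Khintchine's inequality,
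$$\Big\|\sum a_nx_n\Big\|\geq c\Big\|\Big(\sum a_n^2x_n^2\Big)^{1/2}\Big\|_1\geq c'\Big(\sum a_n^2\Big)^{1/2}.$$
The same lower estimate holds for $(x_n^*)$. By duality, $(x_n)$ is then equivalent to the unit vector basis of $\ell_2$, contrary to (c).

Thus, after passing to a subsequence, there are disjoint sets $A_n$ with $\int_{A_n}f_n\geq c>0$. For signs $(\vp_n)_{n\leq m}$ and $(\eta_n)_{n\leq m}$, let $M_\vp$ and $M'_\eta$ be the operators of multiplication by $\sum\vp_n1_{A_n}\sgn x_n$ and $\sum\eta_n1_{A_n}\sgn x_n^*$. The operators $M_\vp\big(\sum_{n\leq m}\vp_n\eta_nx_n^*\otimes x_n\big)M_\eta'$ are uniformly bounded, and their average over all choices of signs is
$$T_m=\sum_{n=1}^m(1_{A_n}|x_n^*|)\otimes(1_{A_n}|x_n|).$$
Dividing the $n$th term by $\int_{A_n}f_n$ gives a positive projection onto an $m$-dimensional sublattice. This projection is dominated by $T_m/c$, which proves (b).
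\end{proof}

Condition (b) holds if $X$ has infinitely many atoms, or if $X$ contains a complemented positive disjoint sequence. It also holds in every Banach function space for which the Haar system is a basis, as the Haar projections then have sublattices as their ranges. In particular, if $X$ is any Banach lattice with a basis, then the lattice $X\oplus\ell_2$ has a positive basis.

\section{Open problems}\label{S:open}

By Theorem \ref{T:main} and Corollary \ref{C:cases}, the question of whether every Banach lattice with a basis has a positive basis is equivalent to the following local problem.

\begin{problem}
Does every superreflexive Banach lattice with a Schauder basis satisfy (P)?
\end{problem}

The proof of Proposition \ref{P:absorb} does not give a basis constant close to that of the original basis, whereas Theorem \ref{T:ri} does.

\begin{problem}
Suppose that a Banach lattice has a monotone basis and satisfies (P). Does it have positive bases with constants arbitrarily close to $1$?
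\end{problem}

A \emph{Markushevich basis} is a biorthogonal system whose vectors have dense span and whose functionals separate points. Positive Markushevich bases for $L_p(\R)$ were constructed in \cite{PS}, and it was asked in \cite[Section 5]{FPT} which separable Banach lattices have one. A simple version of Step 4 in the proof of Proposition \ref{P:absorb} shows that they all do.

\begin{prop}
Every separable Banach lattice has a Markushevich basis of positive vectors.
\end{prop}

\begin{proof}
Let $(u_n)$ be a disjoint sequence of non-zero positive vectors whose closed span has infinite codimension. This sequence is basic. By a theorem of Gurarii and Kadec \cite{GK}, a Markushevich basis of a closed subspace of a separable space extends to a Markushevich basis of the whole space. Let $(u_n)\cup(x_n)$ be such an extension, with functionals $(u_n^*)\cup(x_n^*)$. Choose $\vp_n>0$ with $\sum\vp_n\|u_n^*\|\|x_n\|<1$, so that $T=I+\sum\vp_nu_n^*\otimes|x_n|$ is invertible. The vectors $u_n$ and $u_n+\vp_nx_n$ form a Markushevich basis, with functionals $u_n^*-\vp_n^{-1}x_n^*$ and $\vp_n^{-1}x_n^*$. Their images under $T$ are the positive vectors $u_n+\vp_n|x_n|$ and $u_n+\vp_n(|x_n|+x_n)$.
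\end{proof}

A reflexive lattice $X$ has a basis with positive biorthogonal functionals if and only if $X^*$ has a positive basis, so Theorem \ref{T:main} also characterizes these lattices. Without reflexivity the situation is different, as $L_1(\R)$ has such a basis \cite{FLT} but $C([0,1])$ does not (see \cite[Section 5]{FPT}).

\begin{problem}
Which non-reflexive Banach lattices with a basis have a basis with positive biorthogonal functionals?
\end{problem}

\begin{thebibliography}{DKK}

\bibitem[AB]{AB} C. D. Aliprantis and O. Burkinshaw, \emph{Positive operators}, Springer, 2006.

\bibitem[CK]{CK} P. G. Casazza and N. J. Kalton, \emph{Uniqueness of unconditional bases in Banach spaces}, Israel J. Math. \textbf{103} (1998), 141--175.

\bibitem[DKK]{DKK} S. J. Dilworth, N. J. Kalton, and D. Kutzarova, \emph{On the existence of almost greedy bases in Banach spaces}, Studia Math. \textbf{159} (2003), 67--101.

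\bibitem[FT]{FT} T. Figiel and N. Tomczak-Jaegermann, \emph{Projections onto Hilbertian subspaces of Banach spaces}, Israel J. Math. \textbf{33} (1979), 155--171.

\bibitem[FHT]{FHT} J. Flores, F. L. Hern\'andez, and P. Tradacete, \emph{Disjointly homogeneous Banach lattices and applications}, arXiv:1509.01499.

\bibitem[FLT]{FLT} D. Freeman, L. Liehr, and M. A. Taylor, \emph{Structured coordinate systems in $L^p(\R)$}, arXiv:2610.18709.

\bibitem[FPT]{FPT} D. Freeman, A. M. Powell, and M. A. Taylor, \emph{A Schauder basis for $L_2$ consisting of non-negative functions}, Math. Ann. \textbf{381} (2021), 181--208; arXiv:2003.09576.

\bibitem[GK]{GK} V. I. Gurarii and M. I. Kadec, \emph{Minimal systems and quasicomplements in Banach space}, Soviet Math. Dokl. \textbf{3} (1962), 966--968.

\bibitem[J]{J} R. C. James, \emph{Super-reflexive spaces with bases}, Pacific J. Math. \textbf{41} (1972), 409--419.

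\bibitem[JS]{JS} W. B. Johnson and G. Schechtman, \emph{A Schauder basis for $L_1(0,\infty)$ consisting of non-negative functions}, Illinois J. Math. \textbf{59} (2015), 337--344.

\bibitem[KPS]{KPS} S. G. Krein, Yu. I. Petunin, and E. M. Semenov, \emph{Interpolation of linear operators}, American Mathematical Society, 1982.

\bibitem[LT1]{LT1} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces I}, Springer, 1977.

\bibitem[LT2]{LT2} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces II}, Springer, 1979.

\bibitem[PeS]{PeS} A. Pe\l czy\'nski and I. Singer, \emph{On non-equivalent bases and conditional bases in Banach spaces}, Studia Math. \textbf{25} (1964), 5--25.

\bibitem[Pi]{Pi} G. Pisier, \emph{Holomorphic semi-groups and the geometry of Banach spaces}, Ann. of Math. \textbf{115} (1982), 375--392.

\bibitem[PS]{PS} A. M. Powell and A. H. Spaeth, \emph{Nonnegativity constraints for structured complete systems}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5783--5806.

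\end{thebibliography}

\end{document}
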